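\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\d{\partial}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of exponential convergence to quasi-stationary distributions under gradient estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Champagnat, Coulibaly-Pasquier and Villemonais showed that a gradient estimate, a boundary estimate and irreducibility imply uniform exponential convergence of an absorbed Markov process conditioned to survive. We give a short, self-contained proof of their theorem, with the same hypotheses and all its conclusions. It consists of one elementary lower bound on the semigroup, which we apply to the survival probability, to the transition density, and to a pair of functions measuring an oscillation. No coupling, eigenfunction or general ergodic theorem is used.
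\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a Markov process $X$ on $E\cup\{\d\}$, where $\d\notin E$ is an absorbing point, reached at time $\tau_\d$. Suppose that survival up to any given time has positive probability from every point of $E$. For a probability measure $\mu$ on $E$, set
\[
\Phi_t(\mu)=\P_\mu(X_t\in\cdot\mid t<\tau_\d).
\]
The question is whether one can find a probability measure $\alpha$ on $E$ and constants $B,\gamma>0$ such that
\begin{equation}
\label{eq:cv}
\|\Phi_t(\mu)-\alpha\|_{TV}\le Be^{-\gamma t}\quad\text{for all $\mu$ and all $t\ge0$,}
\end{equation}
where $\|m\|_{TV}=\sup_{|f|\le1}|m(f)|$. If so, letting $t\to\infty$ in $\Phi_s(\Phi_t(\mu))=\Phi_{t+s}(\mu)$ shows that $\alpha$ is quasi-stationary, meaning that $\Phi_s(\alpha)=\alpha$ for all $s$. By~\eqref{eq:cv}, it is the only such distribution.

The main theorem of Champagnat, Coulibaly-Pasquier and Villemonais~\cite[Theorem~3.1]{CCV} answers this question for processes whose semigroup satisfies a gradient estimate, such as those of~\cite{PW,Wang}. It also provides a contraction inequality for $\Phi_t$ and the following property, introduced in~\cite{CV16}.

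\paragraph{Condition (A).} For some probability measure $\nu$ on $E$ and some $t_0,c_1,c_2>0$,
\begin{itemize}
\item[(A1)] $\Phi_{t_0}(\delta_x)\ge c_1\nu$ for every $x\in E$;
\item[(A2)] $\P_\nu(t<\tau_\d)\ge c_2\,\P_x(t<\tau_\d)$ for every $x\in E$ and $t\ge0$.
\end{itemize}

The proof in~\cite{CCV} builds a minorizing measure for each pair of starting points, by averaging infima of transition probabilities. It then studies the regularity and positivity of these infima and checks a two-point variant (A$'$) of Condition~(A). Condition~(A) itself, the convergence and the contraction are obtained from the equivalence theorem of~\cite{CV16} and a refinement of its corollary.

Several general theories of quasi-stationarity have appeared since. Some rest on Lyapunov and minorization conditions~\cite{CV23,DHJ}, others on compactness or quasi-compactness of the semigroup or of its Green kernel~\cite{BCOV,FRS,Vil}. A common route is to obtain a positive eigenfunction from the Krein--Rutman theorem, to establish a minorization separately, and then either to apply Harris' theorem to the Doob transform~\cite{BCOV,FRS} or to deduce (A2) and apply~\cite{CV16} (see the discussion in~\cite{Tough}).

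We show that none of these results is needed for the theorem of~\cite{CCV}. Everything follows from Lemma~\ref{lem:key} below: if $0\le f\le1$ and the semigroup applied to $f$ exceeds $\eps$ \emph{somewhere}, then a little later it exceeds a multiple of the distance to $\d$ \emph{everywhere}, with a constant independent of $f$. Because of this uniformity, each of (A1), (A2) and~\eqref{eq:cv} is obtained by a suitable choice of $f$. Apart from the strong Markov property, we use only elementary measure theory and compactness.

The individual devices have precedents. The stopping argument in Lemma~\ref{lem:key} and the comparison~\eqref{eq:kappa} of survival probabilities come from~\cite[Section~3.3.1 and Lemma~3.4]{CCV}. Quantified positivity conditions in the spirit of the lemma are discussed in~\cite[Section~6.1]{FGM}. Turning a Harnack inequality into a decay of oscillation is Moser's argument~\cite{Moser}, and the oscillation of ratios under a positive operator was studied by Birkhoff~\cite{Birkhoff} and Hopf~\cite{Hopf}. The dominating measure of a strong Feller kernel~\cite{Revuz} and the use of densities to produce a minorization~\cite[Section~5.2]{MT} are classical. The contribution of this note is the reduction of the whole theorem to one lemma.

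Section~\ref{sec:statement} recalls the hypotheses and the theorem. Section~\ref{sec:proof} contains the complete proof.

\section{Conditioned convergence under a gradient estimate}

\subsection{The general criterion}
\label{sec:statement}

From now on, $(E\cup\{\d\},\rho)$ is a compact metric space with its Borel $\sigma$-field, and $X$ is a strong Markov process with continuous paths. We write $\rho_\d(x)=\rho(x,\d)$ and
\[
P_tf(x)=\E_x\big[f(X_t)\one_{t<\tau_\d}\big],\qquad\text{so that }P_tf(\d)=0.
\]
The three hypotheses of~\cite{CCV} involve a time $t_1>0$, constants $C,C'>0$ and a compact set $K\subset E$, whose entrance time is $T_K=\inf\{t\ge0:X_t\in K\}$. The gradient estimate requires that, for every bounded measurable $f$,
\begin{equation}
\label{eq:G}
|P_{t_1}f(x)-P_{t_1}f(y)|\le C\|f\|_\infty\,\rho(x,y),\qquad\forall x,y\in E\cup\{\d\}.
\end{equation}
The boundary estimate reads
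\begin{equation}
\label{eq:R}
\P_x(T_K\le t_1<\tau_\d)\ge C'\rho_\d(x),\qquad\forall x\in E.
\end{equation}
Irreducibility is understood as
\begin{equation}
\label{eq:I}
\P_x\big(X_s\in B(y,r)\text{ for all }s\in[t_1,2t_1]\big)>0,\qquad\forall x,y\in E,\ \forall r>0,
\end{equation}
with $B(y,r)$ the ball of center $y$ and radius $r$.

\begin{thm}[{\cite[Theorem 3.1]{CCV}}]
\label{thm:main}
Under~\eqref{eq:G}, \eqref{eq:R} and~\eqref{eq:I}, Condition~(A) holds. Furthermore, one can find $B,\gamma>0$ such that~\eqref{eq:cv} holds and such that, for all probability measures $\mu_1,\mu_2$ on $E$ and all $t\ge0$,
\begin{equation}
\label{eq:contraction}
\|\Phi_t(\mu_1)-\Phi_t(\mu_2)\|_{TV}\le\frac{Be^{-\gamma t}}{\mu_1(\rho_\d)\vee\mu_2(\rho_\d)}\,\|\mu_1-\mu_2\|_{TV}.
\end{equation}
\end{thm}

\begin{rem}
The hypotheses are checked in~\cite[Section~3.2]{CCV} for a class of elliptic diffusions in bounded $C^2$ domains, and for Brownian motions with drift on compact manifolds with boundary. These applications carry over unchanged.
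\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first prove the lower bound, and then deduce (A2), (A1) and the two convergence estimates. Set
\[
P=P_{t_1},\qquad u_t=P_t\one_E,\qquad M_t=\|u_t\|_\infty\in(0,1].
\]
Both $u_t$ and $M_t$ are nonincreasing in $t$. Taking $y=\d$ in~\eqref{eq:G} gives $|Pf|\le C\|f\|_\infty\rho_\d$. In particular,
\begin{equation}
\label{eq:upper}
u_{t+s}\le Pu_t\le CM_t\,\rho_\d,\qquad\forall t\ge0,\ \forall s\ge t_1.
\end{equation}

\subsubsection{A uniform lower bound up to the boundary}

\begin{lem}
\label{lem:key}
For every $\eps>0$ there is $h(\eps)>0$ such that, for all measurable $f:E\to[0,1]$,
\[
\|Pf\|_\infty\ge\eps\quad\Longrightarrow\quad P^3f\ge h(\eps)\,\rho_\d .
\]
\end{lem}

\begin{proof}
We may assume that the compact set $F=\{\rho_\d\ge\eps/C\}$ is nonempty, since otherwise no $f$ satisfies the premise. Cover $F$ by closed balls $B_1,\dots,B_N$ of radius $\eps/(4C)$ centered in $F$. These balls avoid $\d$. By the Markov property,
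\[
\varphi_i(x):=\P_x\big(X_s\in B_i\text{ for all }s\in[t_1,2t_1]\big)=Pg_i(x),
\]
where $g_i(y)=\P_y(X_s\in B_i\text{ for all }s\le t_1)$. So $\varphi_i$ is continuous by~\eqref{eq:G} and positive on $E$ by~\eqref{eq:I}, and $\delta:=\min_i\min_K\varphi_i>0$. On $\{T_K\le t_1\}$ we have $X_{T_K}\in K$ and $2t_1-T_K\in[t_1,2t_1]$. The strong Markov property at $T_K$ and~\eqref{eq:R} therefore give, for all $i$ and all $x\in E$,
\[
\P_x(X_{2t_1}\in B_i)\ge\delta\,\P_x(T_K\le t_1)\ge\delta C'\rho_\d(x).
\]

Now suppose that $\|Pf\|_\infty\ge\eps$. Since $Pf\le C\rho_\d$, the continuous function $Pf$ attains its maximum in $F$, hence in some $B_i$. By~\eqref{eq:G}, $Pf\ge\eps/2$ on this ball. Thus $P^3f=P^2(Pf)\ge\frac\eps2\,\delta C'\rho_\d$.
\end{proof}

\subsubsection{Proof of (A2)}

Lemma~\ref{lem:key} with $f=\one_E$, followed by~\eqref{eq:upper}, gives
\[
u_{2t_1}\ge u_{3t_1}\ge h(M_{t_1})\,\rho_\d\ge C^{-1}h(M_{t_1})\,u_{t_1}.
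\]
For $t\ge t_1$, we apply $P_{t-t_1}$ and get $M_{t+t_1}\ge C^{-1}h(M_{t_1})M_t$. For $t\le t_1$, we have $M_{t+t_1}\ge M_{2t_1}\ge M_{2t_1}M_t$. Hence, for some $\kappa>0$,
\begin{equation}
\label{eq:kappa}
\|Pu_t\|_\infty=M_{t+t_1}\ge\kappa M_t,\qquad\forall t\ge0.
\end{equation}
Put $\beta=h(\kappa/2)\wedge(C/2)$. By~\eqref{eq:kappa}, the lemma applies to $f=u_t/M_t$ with $\eps=\kappa/2$, and yields
\begin{equation}
\label{eq:lower}
u_t\ge P^3u_t\ge\beta M_t\,\rho_\d,\qquad\forall t\ge0.
\end{equation}
Integrating, we obtain (A2) for \emph{every} probability measure $\nu$ on $E$, with $c_2=\beta\,\nu(\rho_\d)>0$.

\subsubsection{Proof of (A1)}

Take a dense sequence $(x_n)_{n\ge1}$ in $E$ and let $m=\sum_n2^{-n}P(x_n,\cdot)$. If $m(A)=0$, the continuous function $P\one_A$ vanishes at every $x_n$, hence everywhere. So $P^k(x,\cdot)\ll m$ for all $x\in E$ and $k\ge1$. By Fubini's theorem, the measure $m(dy)P(y,dz)$ is then absolutely continuous with respect to $m\otimes m$. Let $(y,z)\mapsto p_z(y)\ge0$ be its density. Integrating against the density of $P^k(x,\cdot)$ in the variable $y$, we find
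\begin{equation}
\label{eq:density}
P^{k+1}(x,dz)=P^kp_z(x)\,m(dz),\qquad\forall x\in E,\ \forall k\ge1.
\end{equation}

Since $P^2(x_1,E)>0$, we have $Pp_z(x_1)>0$, and so $P(p_z\wedge1)(x_1)>0$, for $z$ in a set of positive $m$-measure. Choose $\eps>0$ such that
\[
D=\{z\in E:P(p_z\wedge1)(x_1)\ge\eps\}
\]
satisfies $m(D)>0$. For each $z\in D$, Lemma~\ref{lem:key} with $f=p_z\wedge1$ gives $P^3p_z\ge h(\eps)\rho_\d$. By~\eqref{eq:density} and~\eqref{eq:upper},
\[
P^4(x,\cdot)\ge h(\eps)\,\rho_\d(x)\,m(\cdot\cap D)\ge C^{-1}h(\eps)\,u_{4t_1}(x)\,m(\cdot\cap D).
\]
This is (A1), with $t_0=4t_1$, $\nu=m(\cdot\cap D)/m(D)$ and $c_1=h(\eps)m(D)/C$.

\subsubsection{Convergence and contraction in total variation}
\label{sec:osc}

Fix a measurable $f:E\to[-1,1]$. Let $I_t=[a_t,b_t]$ be the smallest closed interval containing the values of $P_tf/u_t$ on $E$, and let $\omega_t=b_t-a_t$. The functions
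\[
g^-=P_tf-a_tu_t\qquad\text{and}\qquad g^+=b_tu_t-P_tf
\]
are nonnegative, and their sum is $\omega_tu_t$. Since $P_sg^\pm\ge0$, we have $I_{t+s}\subset I_t$ for all $s\ge0$.

Suppose that $\omega_t>0$. Both functions $g^\pm/(\omega_tM_t)$ take values in $[0,1]$, and their sum is $u_t/M_t$. By~\eqref{eq:kappa}, at least one of them satisfies the premise of Lemma~\ref{lem:key} with $\eps=\kappa/2$. For the corresponding sign, the lemma and~\eqref{eq:upper} give
\[
P^3g^\pm\ge\beta\,\omega_tM_t\,\rho_\d\ge(\beta/C)\,\omega_t\,u_{t+3t_1}.
\]
In other words, one endpoint of the interval moves inwards by at least $(\beta/C)\,\omega_t$ between times $t$ and $t+3t_1$. As $\omega_0\le2$, we conclude that
\begin{equation}
\label{eq:osc}
\omega_t\le2(1-\beta/C)^{\lfloor t/(3t_1)\rfloor}\le4e^{-\gamma t},\qquad\text{where }\gamma=-\frac{\log(1-\beta/C)}{3t_1}.
\end{equation}

For every initial distribution $\mu$, the number $\Phi_t(\mu)(f)=\mu(P_tf)/\mu(u_t)$ lies in $I_t$. The intervals are nested and the bound~\eqref{eq:osc} does not depend on $f$, so
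\[
\|\Phi_t(\mu)-\Phi_s(\mu')\|_{TV}\le4e^{-\gamma t},\qquad\forall s\ge t,\ \forall\mu,\mu'.
\]
Hence $\Phi_s(\mu')$ is Cauchy in total variation as $s\to\infty$, and its limit $\alpha$ satisfies~\eqref{eq:cv} with $B=4$.

Finally, let $v=\Phi_t(\mu_2)(f)\in I_t$ and $g=P_tf-vu_t$. Then $\mu_2(g)=0$, and $g$ takes its values in $[M_t(a_t-v),M_t(b_t-v)]$, an interval of length $M_t\omega_t$. Therefore
\begin{equation}
\label{eq:last}
|\Phi_t(\mu_1)(f)-\Phi_t(\mu_2)(f)|=\frac{|(\mu_1-\mu_2)(g)|}{\mu_1(u_t)}\le\frac{M_t\,\omega_t}{2\mu_1(u_t)}\,\|\mu_1-\mu_2\|_{TV}.
\end{equation}
By~\eqref{eq:lower} and~\eqref{eq:osc}, the last fraction is at most $2e^{-\gamma t}/(\beta\mu_1(\rho_\d))$. Taking the supremum over $f$, and using the symmetry between $\mu_1$ and $\mu_2$, we get~\eqref{eq:contraction}. The theorem thus holds with $B=4\vee(2/\beta)$.\qed

\begin{rem}
The convergence and the contraction were obtained without using (A1), so densities are needed only for (A1) itself. Also, (A1) holds at the explicit time $4t_1$, at which the proof in~\cite{CCV} gives only its two-point variant.
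\end{rem}

\begin{rem}
Section~\ref{sec:osc} also gives a self-contained proof of the other criterion of that paper, \cite[Theorem~2.1]{CCV}. There, $E$ is any measurable space and
\[
c^{-1}\psi(x)\,\pi\le P_{t_0}(x,\cdot)\le c\,\psi(x)\,\pi,\qquad\forall x\in E,
\]
for a probability measure $\pi$, a measurable $\psi>0$ and a constant $c$. Necessarily $c\ge1$ and $\psi\le c$. As in~\cite{CCV}, we have $c^{-2}\pi\le\Phi_{t_0}(\mu)\le c^2\pi$ for all $\mu$, which gives (A1) with $\nu=\pi$ and $c_1=c^{-2}$. For $t\ge t_0$, we have $u_t\ge c^{-1}\psi\,\pi(u_{t-t_0})$ and $M_t\le c^2\pi(u_{t-t_0})$, while $u_t\ge c^{-1}\psi$ for $t\le t_0$. So $u_t\ge c^{-3}M_t\psi$ for all $t$, and (A2) holds with $c_2=c^{-3}\pi(\psi)$.

Next, $P_{t_0}g^\pm/u_{t+t_0}\ge c^{-2}\pi(g^\pm)/\pi(u_t)$, and these two lower bounds add up to $c^{-2}\omega_t$. Hence $\omega_{t+t_0}\le(1-c^{-2})\,\omega_t$. This yields~\eqref{eq:cv} as before, with $c^{-2}\pi\le\alpha=\Phi_{t_0}(\alpha)\le c^2\pi$, and~\eqref{eq:last} gives
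\[
\|\Phi_t(\mu_1)-\Phi_t(\mu_2)\|_{TV}\le\frac{c^3(1-c^{-2})^{\lfloor t/t_0\rfloor}}{\mu_1(\psi)\vee\mu_2(\psi)}\,\|\mu_1-\mu_2\|_{TV}.
\]
This implies the bound of~\cite{CCV}, which has the larger factor $1-c^{-5}\pi(\psi)$ in place of $1-c^{-2}$.
\end{rem}

\end{document}
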